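# A short proof of the Barbu–Röckner representation theorem by an Euler scheme with sampled coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu and Röckner proved that the generalized entropic solution of $u_t+\operatorname{div}(b(u)u)=\Delta\beta(u)$ is the flow of marginal densities of a weak solution of a stochastic differential equation. Their proof quotes the superposition principle. We construct the process directly, by an Euler scheme that evaluates its coefficients at a randomly sampled nearby point. One Taylor expansion shows that the scheme has asymptotically the right marginals. The proof uses no existence theorem for stochastic equations, no uniqueness theorem for Fokker–Planck equations, and no martingale problem.

## 1. The theorem

Fix $T>0$ and $d\ge1$, and let $Q=(0,T)\times\mathbb R^d$. The assumptions of [BR18] are:

1. $\beta:\mathbb R\to2^{\mathbb R}$ is maximal monotone and $\beta(0)=\{0\}$.
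2. $b:\mathbb R\to\mathbb R^d$ is bounded and continuous.
3. There is $\Lambda<\infty$ such that $z\le\Lambda r$ whenever $r\ge0$ and $z\in\beta(r)$.

Put $a(r)=b(r)r$ and $\operatorname{sign}0=0$. An *entropic solution* with initial value $u_0$ is a function $u\in L^1(Q)\cap C([0,T];L^1_{\rm loc})$ with $u(0)=u_0$, together with a *co-solution* $\eta\in L^2(0,T;H^1_{\rm loc})$, such that $\eta\in\beta(u)$ a.e. and

$$
\partial_t|u-k|+\operatorname{div}\big[\operatorname{sign}(u-k)\,(a(u)-a(k)-\nabla\eta)\big]\le0
\quad\text{in }\mathcal D'(Q),\text{ for all }k\in\mathbb R. \tag{1}
$$

This is Definition 3.1 of [BR18], in its integrated form (3.2). Set $\chi=(\eta/u)^{1/2}$ where $u>0$, and $\chi=0$ elsewhere.

**Theorem 1.** *Under assumptions 1–3, let $u_0$ be a probability density, and let $u$ be any entropic solution with $\nabla\eta\in L^2(Q)$. Then some filtered probability space carries a Brownian motion $W$ and a continuous adapted process $Y$ such that*

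$$
dY_t=b\big(u(t,Y_t)\big)\,dt+\sqrt2\,\chi(t,Y_t)\,dW_t,
\qquad
\operatorname{Law}(Y_t)=u(t,x)\,dx\quad\text{for every }t\in[0,T].
$$

The main result of [BR18], Theorem 4.1, is this statement for bounded $u_0$ and one particular solution, the *generalized entropic solution*. Its co-solution is defined as a weak limit in $L^2(0,T;H^1)$, so $\nabla\eta\in L^2(Q)$ and Theorem 1 applies.

Both theorems take $u$ as given. The proof of Theorem 1 occupies Sections 3 and 4. So that nothing rests on the lemmas of [BR18], an appendix also shows that their solution exists.

## 2. Previous proofs and what is new

The main difficulty in Theorem 1 is the following linear statement, the superposition principle for bounded coefficients. It is due to Figalli [F, Theorem 2.6], who formulated it for martingale problems, following Ambrosio [A] in the first-order case.

**Theorem 2.** *Let $B:[0,T]\times\mathbb R^d\to\mathbb R^d$ and $\sigma:[0,T]\times\mathbb R^d\to\mathbb R^{d\times d}$ be bounded and Borel, and put*
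$$\mathcal L=\partial_s+B\cdot\nabla+\tfrac12\sigma\sigma^{\mathsf T}:\nabla^2 .$$
*Let $(\mu_s)_{s\in[0,T]}$ be a weakly continuous curve of probability measures such that*

$$
\iint\mathcal L\varphi\,d\mu_s\,ds=0\qquad\text{for all }\varphi\in C_c^\infty(Q). \tag{2}
$$

*Then $dY_t=B(t,Y_t)\,dt+\sigma(t,Y_t)\,dW_t$ has a weak solution with $\operatorname{Law}(Y_t)=\mu_t$ for every $t\in[0,T]$.*

Barbu and Röckner obtain positivity and conservation of mass from a nonlinear semigroup construction. They then quote Trevisan's extension [T] of Figalli's theorem, and a representation theorem that turns a solution of the martingale problem into a weak solution. Later treatments also quote the superposition principle; see [BR20], the survey [BIR], and [BCR].

The simplest proof of Theorem 2 known to me is Figalli's. The extensions to unbounded coefficients and to jumps in [T, BRS, RXZ] follow its plan. An older route goes through Echeverría's theorem [EK, Theorem 4.9.17] and its extensions [KS]. It builds Markov chains non-explicitly, by extending positive functionals, and it also ends in a martingale problem.

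**What is new is the proof of Theorem 2 in Section 4.** I have not found it in the literature. It compares with Figalli's route as follows.

| Task | Figalli's route | Here |
|---|---|---|
| Build approximations | Prove regularity of quotients such as $((B\mu)*\rho)/(\mu*\rho)$, then solve their martingale problem | An explicit recursion |
| Identify their marginals | Prove uniqueness for the smoothed Fokker–Planck equation, using regularity for a degenerate backward Kolmogorov equation | Taylor's formula |
| Extract a limit | Tightness | Tightness |
| Obtain the equation | Pass to the limit in the martingale problem, then construct $W$ by a representation theorem | Itô's isometry, since $W$ is there from the start |

The probabilistic tools used are Itô's isometry, the fourth-moment bound for Itô integrals, the Kolmogorov–Prokhorov compactness criterion and the portmanteau theorem. In addition, Section 3 derives positivity and conservation of mass directly from (1). This is why Theorem 1 does not depend on how $u$ was constructed.

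Several ingredients are borrowed.

- Mollifying $\mu$, and approximating the coefficients by continuous ones in the limit, come from [A, F]. The quotients in the table are conditional means of the coefficients that we sample.
- Conditional resampling at grid times appears in Brunick and Shreve [BS], where an Itô process is given in advance. Sampling from a posterior in place of averaging over it is used in discrete flow matching [S, Section 3].
- Summing one-step errors of a stable scheme is the Lax–Richtmyer argument.
- Passing to the limit in stochastic integrals through Riemann sums goes back to Skorokhod and Krylov.

## 3. Theorem 2 implies Theorem 1

Fix $\psi\in C_c^\infty(\mathbb R^d)$, nonnegative, radially nonincreasing and equal to $1$ near $0$. Put $\psi_n(x)=\psi(x/n)$, so that $\psi_n\uparrow1$.

**The equation.** Let $J=a(u)-\nabla\eta$. For $k\neq0$ put

$$
s_k=\operatorname{sign}(u-k)+\operatorname{sign}k,\qquad w_k=s_k\,(u-k),\qquad q_k=s_k\,(J-a(k)).
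$$

Then (1) reads

$$
\partial_tw_k+\operatorname{div}q_k\le(\operatorname{sign}k)\,(\partial_tu+\operatorname{div}J). \tag{3}
$$

The function $s_k$ vanishes outside $A_k=\{|u|\ge|k|\}$, a set of measure at most $\|u\|_{L^1(Q)}/|k|$. Since $b$ is bounded,
$$|w_k|+|q_k|\le C(|u|+|\nabla\eta|)\mathbf 1_{A_k}.$$
Hence $w_k$ and $q_k$ belong to $L^1(Q)$ and tend to $0$ there as $|k|\to\infty$. Letting $k\to+\infty$ and $k\to-\infty$ in (3) gives

$$
\partial_tu+\operatorname{div}a(u)=\Delta\eta . \tag{4}
$$

**Positivity.** By (4), the right side of (3) is zero. For $k<0$, the function $w_k=2(k-u)^+$ lies in $C([0,T];L^1_{\rm loc})$ and vanishes at $t=0$. Testing (3) with $\psi_n$ between times $0$ and $t$ gives
$$\int w_k(t)\psi_n\,dx\le \frac Cn\|q_k\|_{L^1(Q)}.$$
Thus $w_k(t)=0$ for all $k<0$, that is, $u(t)\ge0$. Assumptions 1 and 3 now give $0\le\eta\le\Lambda u$. In particular, $\chi$ is bounded and $\eta=\chi^2u$.

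**Mass.** Testing (4) in the same way gives
$$\Big|\int(u(t)-u_0)\psi_n\,dx\Big|\le \frac Cn\|u\|_{L^1(Q)}.$$
So each $\mu_t=u(t,x)\,dx$ is a probability measure. The curve $(\mu_t)$ is vaguely continuous and has constant mass, so it is weakly continuous.

Choose Borel versions of $u$ and $\eta$ with $0\le\eta\le\Lambda u$ everywhere. Then (4) is (2) with $B=b(u)$ and $\sigma=\sqrt2\,\chi I$, and Theorem 2 gives Theorem 1. The choice of versions does not matter, because each $Y_t$ has a density. ∎

## 4. Proof of Theorem 2

For $s>T$, set $\mu_s=\mu_T$, $B=0$ and $\sigma=0$. Then (2) holds for all $\varphi\in C_c^\infty((0,\infty)\times\mathbb R^d)$. Indeed, it holds on each side of $s=T$, and the two boundary terms at $T$ cancel by weak continuity.

Write $\zeta=(s,y)$ for a point of space-time, and $\mu(d\zeta)=\mu_s(dy)\,ds$. Fix a smooth probability density $\rho$ with compact support in $(0,1)\times\{|z|<1\}$. For $\varepsilon\in(0,1]$ put

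$$
\rho_\varepsilon=\varepsilon^{-1-d}\rho(\cdot/\varepsilon),\qquad
\theta_\varepsilon(\tau)=\int\rho_\varepsilon(\tau,z)\,dz,\qquad
h=\varepsilon^8,\qquad t_k=kh .
$$

Constants $C$ depend only on $d$, $T$, $\rho$ and the bounds on $B$ and $\sigma$. The objects $\nu$, $K$, $X$ and $\xi$ below depend on $\varepsilon$.

### Step 1. The scheme

For $t\ge0$, consider the probability measure

$$
\rho_\varepsilon\big(\zeta-(t,x)\big)\,dx\,\mu(d\zeta)=\nu_t(dx)\,K_t(x,d\zeta). \tag{5}
$$

Here $\nu_t$ is its $x$-marginal, with density $v_t(x)=\int\rho_\varepsilon(\zeta-(t,x))\,\mu(d\zeta)$, and
$$K_t(x,d\zeta)=\frac{\rho_\varepsilon(\zeta-(t,x))}{v_t(x)}\,\mu(d\zeta).$$
Where $v_t(x)=0$, we let $K_t(x,\cdot)$ be the point mass at $(t,x)$. In either case, $K_t(x,\cdot)$ is concentrated within distance $2\varepsilon$ of $(t,x)$.

The $\zeta$-marginal of (5) is $\theta_\varepsilon(s-t)\,\mu(d\zeta)$, and $|x-y|\le\varepsilon$ under (5). Weak continuity of $(\mu_s)$ therefore gives

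$$
\nu_{t'}\to\mu_t\quad\text{weakly as }\varepsilon\to0\text{ and }t'\to t. \tag{6}
$$

Take a Brownian motion $W$ and an independent $X_0$ with law $\nu_0$. At time $t_k$, use fresh randomness, independent of $W$, to draw $\xi_k$ from $K_{t_k}(X_{t_k},\cdot)$. Then set

$$
X_t=X_{t_k}+B(\xi_k)(t-t_k)+\sigma(\xi_k)(W_t-W_{t_k}),\qquad t_k\le t\le t_{k+1}.
$$

Let $c=(B,\sigma)$, a $d\times(1+d)$ matrix. Let $Z_t=(t,W_t)$, and let $\xi(t)=\xi_k$ on $[t_k,t_{k+1})$. With $X_0$ and the auxiliary randomness included in the initial σ-field, the scheme is the Itô process

$$
X_t=X_0+\int_0^tc(\xi(s))\,dZ_s. \tag{7}
$$

### Step 2. Its marginals

Write $\|m\|_{\rm TV}=\sup\{\int f\,dm: f\in C_c(\mathbb R^d),\ |f|\le1\}$ for the total variation norm.

**Lemma 3.** *For all $k\ge0$, we have $\|\operatorname{Law}(X_{t_k})-\nu_{t_k}\|_{\rm TV}\le C\varepsilon t_k$.*

*Proof.* Let $P_k$ be the transition kernel from $X_{t_k}$ to $X_{t_{k+1}}$. Markov kernels do not increase the total variation norm. By induction, it therefore suffices to show that
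$$\|\nu_{t_k}P_k-\nu_{t_{k+1}}\|_{\rm TV}\le C\varepsilon h.$$

Let $f\in C_c(\mathbb R^d)$ with $|f|\le1$, and put

$$
\varphi(\zeta)=\int f(x)\,\rho_\varepsilon\big(\zeta-(t_{k+1},x)\big)\,dx .
$$

Then $\varphi\in C_c^\infty((t_{k+1},t_{k+1}+\varepsilon)\times\mathbb R^d)$, and its derivatives of order at most three are bounded by $C\varepsilon^{-4}$. By (5),
$$\int f\,d\nu_{t_{k+1}}=\int\varphi\,d\mu.$$

Put $S_\zeta=hB(\zeta)+\sigma(\zeta)W_h$. For fixed $\zeta$, a step of the scheme is a random translation distributed as $S_\zeta$, which does not depend on $x$. So (5) and the substitution $x'=x+S_\zeta$ give

$$
\begin{aligned}
\int f\,d(\nu_{t_k}P_k)
&=\int\mathbb E\int f(x+S_\zeta)\,\rho_\varepsilon\big(\zeta-(t_k,x)\big)\,dx\,\mu(d\zeta)\\
&=\int\mathbb E\,\varphi\big(\zeta+(h,S_\zeta)\big)\,\mu(d\zeta).
\end{aligned}
$$

We have $\mathbb ES_\zeta=hB(\zeta)$, $\ \mathbb ES_\zeta S_\zeta^{\mathsf T}=h\sigma\sigma^{\mathsf T}(\zeta)+O(h^2)$ and $\mathbb E|S_\zeta|^3\le Ch^{3/2}$. Taylor's formula gives

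$$
\mathbb E\,\varphi\big(\zeta+(h,S_\zeta)\big)=\varphi(\zeta)+h\,\mathcal L\varphi(\zeta)+R(\zeta),
\qquad |R|\le C\varepsilon^{-4}h^{3/2}=Ch .
$$

The remainder vanishes outside the strip $t_k\le s\le t_{k+1}+\varepsilon$, because the other three terms do. This strip has $\mu$-measure at most $2\varepsilon$. By (2), $\int\mathcal L\varphi\,d\mu=0$. Hence
$$\Big|\int f\,d(\nu_{t_k}P_k-\nu_{t_{k+1}})\Big|=\Big|\int R\,d\mu\Big|\le C\varepsilon h. \qquad ∎$$

The lemma also controls the sampled points. Apply the kernel $K_{t_k}$ to both measures in it. For bounded Borel $G\ge0$ and $t_k\le T$, this gives
$$\mathbb E\,G(\xi_k)\le\int G(\zeta)\,\theta_\varepsilon(s-t_k)\,\mu(d\zeta)+C\varepsilon\|G\|_\infty.$$
For each $s$, the sum $\sum_kh\,\theta_\varepsilon(s-t_k)$ has at most $2\varepsilon/h$ nonzero terms, each at most $Ch/\varepsilon$. Multiplying by $h$ and summing over $k$, we obtain

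$$
\mathbb E\int_0^TG(\xi(t))\,dt\le C\int G\,d\mu+C\varepsilon\|G\|_\infty . \tag{8}
$$

### Step 3. A limit

Since $c$ is bounded, (7) gives

$$
\mathbb E|X_t-X_r|^4\le C|t-r|^2,\qquad r,t\in[0,T]. \tag{9}
$$

By (6), the initial laws converge. So along some sequence $\varepsilon\to0$, the pair $(X,W)$ converges in law in $C([0,T];\mathbb R^{2d})$. Call the limit $(Y,W)$.

The bound (9) passes to $Y$. Applying Lemma 3, (6) and (9) with $t_k\le t<t_{k+1}$ shows that $\operatorname{Law}(Y_t)=\mu_t$ for every $t\in[0,T]$.

The increments of $W$ after time $t$ are independent of the path of $(X,W)$ up to time $t$, and independence is preserved under convergence in law. Thus $W$ is a Brownian motion for the filtration generated by $(Y,W)$, and hence for its usual augmentation.

### Step 4. The limit solves the equation

For a progressive process $H$, write $\|H\|^2=\mathbb E\int_0^T|H_s|^2\,ds$. Fix $t\in[0,T]$. Itô's isometry and the Cauchy–Schwarz inequality give

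$$
\mathbb E\Big|\int_0^tH_s\,dZ_s\Big|\le C\|H\|. \tag{10}
$$

Let $g\in C_c^\infty(\mathbb R^{1+d})$ be matrix-valued, of the same shape as $c$, and let $\delta\in(0,1]$. Constants $C_g$ may also depend on $g$. Write $[s]=\delta\lfloor s/\delta\rfloor$. For continuous paths $x$ and $w$, define

$$
g^\delta_s(x)=g\big([s],x_{[s]}\big),\qquad
F(x,w)=\Big|x_t-x_0-\int_0^tg_s^\delta(x)\,d(s,w_s)\Big| .
$$

The integral is a finite sum, so $F$ is continuous on path space. By (7) and (10),

$$
\begin{aligned}
\mathbb EF(X,W)&\le C\|c(\xi)-g(\xi)\|+C\|g(\xi)-g^\delta(X)\|\\
&\le C\|c-g\|_{L^2(\mu)}+C_g(\sqrt\varepsilon+\sqrt\delta).
\end{aligned}
$$

For the first term we used (8) with $G=|c-g|^2$. For the second we used that $g$ is Lipschitz, that $|\xi_k-(t_k,X_{t_k})|\le2\varepsilon$, and (9). Since $F$ is continuous and nonnegative, the portmanteau theorem gives

$$
\mathbb EF(Y,W)\le C\|c-g\|_{L^2(\mu)}+C_g\sqrt\delta .
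$$

Since $Y_s$ has law $\mu_s$ and $Y$ satisfies (9), we also have

$$
\|c(\cdot,Y_\cdot)-g^\delta(Y)\|\le\|c-g\|_{L^2(\mu)}+C_g\sqrt\delta .
$$

The last two bounds and (10) yield

$$
\mathbb E\Big|Y_t-Y_0-\int_0^tc(s,Y_s)\,dZ_s\Big|\le C\|c-g\|_{L^2(\mu)}+C_g\sqrt\delta .
$$

Let $\delta\to0$, and then let $g\to c$ in $L^2(\mu)$. This is possible because $c$ is bounded and vanishes for $s>T$, and $\mu$ is a Radon measure. The left side is therefore zero. So the equation holds almost surely for each $t$, and by continuity for all $t$ at once. This proves Theorem 2, and with it Theorem 1. ∎

## Appendix. Existence of the generalized entropic solution

This appendix is not used in the proofs above. It follows the standard monotone-scheme method of Crandall and Majda [CM], and no novelty is claimed for it.

Let $u_0$ be a probability density bounded by $M$. For $\lambda\in(0,1]$, the approximating equation of [BR18] is

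$$
\partial_tu_\lambda+\operatorname{div}a_\lambda(u_\lambda)=\Delta\gamma_\lambda(u_\lambda),\qquad u_\lambda(0)=u_0. \tag{11}
$$

Here $\gamma_\lambda(r)=\beta_\lambda(r)+\lambda r$, where $\beta_\lambda$ is the Yosida approximation of $\beta$. Also $a_\lambda(r)=r\,b_\lambda(r)$, where $b_\lambda$ is the mollification of $b(r)/(1+\lambda r^2)$ at scale $\lambda$. It follows that:

- $a_\lambda$ is Lipschitz, $|a_\lambda(r)|\le\|b\|_\infty|r|$, and $a_\lambda\to a$ locally uniformly;
- $\beta_\lambda$ is Lipschitz and nondecreasing, $\beta_\lambda(r)\in\beta(r-\lambda\beta_\lambda(r))$, and $0\le\beta_\lambda(r)\le\Lambda r$ for $r\ge0$.

The generalized entropic solution is the limit in the following statement.

**Proposition 4.** *Equation (11) has a unique solution in $L^2(0,T;H^1)\cap H^1(0,T;H^{-1})$. Every sequence $\lambda\to0$ has a subsequence along which $u_\lambda\to u$ in $C([0,T];L^1_{\rm loc})$ and $\beta_\lambda(u_\lambda)\rightharpoonup\eta$ in $L^2(0,T;H^1)$. The limit $u$ is an entropic solution with co-solution $\eta$.*

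*Proof. Uniqueness.* Let $z$ be the difference of two solutions. Testing its equation with $(1-\Delta)^{-1}z$ gives
$$\tfrac12\tfrac d{dt}\|z\|_{H^{-1}}^2+\lambda\|z\|_2^2\le C_\lambda\|z\|_2\|z\|_{H^{-1}}.$$
So $z=0$ by the inequalities of Young and Gronwall.

*Existence.* Let $e$ range over $\pm e_1,\dots,\pm e_d$. For small $\delta>0$, the Lipschitz functions
$$f_e=\delta^{-2}\gamma_\lambda+(2\delta)^{-1}e\cdot a_\lambda$$
are nondecreasing. Picard iteration in $L^1\cap L^\infty$ solves

$$
\partial_tw(x)=\sum_e\big[f_e(w(x-\delta e))-f_e(w(x))\big],\qquad w(0)=u_0 .
$$

If $\tilde w$ is a constant or a spatial translate of $w$, monotonicity gives

$$
\partial_t(w-\tilde w)^\pm\le\sum_e\big[G^\pm_e(\cdot-\delta e)-G^\pm_e\big],
\qquad G_e^\pm=\big(f_e(w)-f_e(\tilde w)\big)^\pm. \tag{12}
$$

Integrate in $x$, taking $\tilde w=0$, then $\tilde w=M$ with the upper sign, and then a translate. This yields

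$$
0\le w\le M,\qquad\|w(t)\|_1\le1,\qquad\|w(t,\cdot+y)-w(t)\|_1\le\|u_0(\cdot+y)-u_0\|_1. \tag{13}
$$

For each $\phi\in C_c^\infty(\mathbb R^d)$, the equation shows that $t\mapsto\int w(t)\phi\,dx$ is Lipschitz, uniformly in $\delta$ and $\lambda$. By this and (13), the Riesz–Kolmogorov and Arzelà–Ascoli theorems place all the functions $w$ in one compact subset of $C([0,T];L^1_{\rm loc})$.

Put $N^2=\delta^{-2}\sum_e\|w(\cdot+\delta e)-w\|_2^2$. Testing with $w$ gives $\frac d{dt}\|w\|_2^2+\lambda N^2\le CN$, so $\int_0^TN^2\,dt\le C_\lambda$. Hence a limit point $u_\lambda$ as $\delta\to0$ lies in $L^2(0,T;H^1)$ and satisfies (11) and (13). By (11), $\partial_tu_\lambda\in L^2(0,T;H^{-1})$.

Add the two inequalities (12) with $\tilde w=k$ and let $\delta\to0$. Since
$$\nabla|\gamma_\lambda(u_\lambda)-\gamma_\lambda(k)|=\operatorname{sign}(u_\lambda-k)\nabla\gamma_\lambda(u_\lambda),$$
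we obtain (1) with $(u_\lambda,a_\lambda,\gamma_\lambda(u_\lambda))$ in place of $(u,a,\eta)$.

*The limit $\lambda\to0$.* Test (11) with $\gamma_\lambda(u_\lambda)$. The drift term is the integral of a divergence and vanishes, so
$$\|\nabla\gamma_\lambda(u_\lambda)\|_{L^2(Q)}^2\le\int\!\!\int_0^{u_0(x)}\gamma_\lambda(r)\,dr\,dx\le(\Lambda+1)M.$$
Along a subsequence, therefore, $u_\lambda\to u$ in $C([0,T];L^1_{\rm loc})$ and a.e., and $\gamma_\lambda(u_\lambda)\rightharpoonup\eta$ in $L^2(0,T;H^1)$. By (13), $u\in L^1(Q)$.

We have $|\lambda\nabla u_\lambda|\le|\nabla\gamma_\lambda(u_\lambda)|$ and $\lambda u_\lambda\to0$ in $L^2(Q)$. So $\beta_\lambda(u_\lambda)$ has the same weak limit $\eta$. In particular, $0\le\eta\le\Lambda u$.

For $z\in\beta(r)$, the inequality
$$(\beta_\lambda(u_\lambda)-z)\,(u_\lambda-\lambda\beta_\lambda(u_\lambda)-r)\ge0$$
passes to the limit, because the first factor converges weakly and the second strongly in $L^2_{\rm loc}$. Letting $(r,z)$ range over a countable dense subset of the graph, maximality gives $\eta\in\beta(u)$ a.e.

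For all but countably many $k$, the set $\{u=k\}$ is null. For such $k$, $\operatorname{sign}(u_\lambda-k)\to\operatorname{sign}(u-k)$ a.e., and (1) passes to the limit. For an exceptional $k$, take the limits of (1) along non-exceptional values from above and from below, and average them. ∎

**Remark.** One may read the condition "$\beta(0)=0$" of [BR18] as $0\in\beta(0)$. Section 3 used $\beta(0)=\{0\}$ only to obtain $0\le\eta\le\Lambda u$. The appendix proves this directly for the generalized entropic solution, so their theorem follows under that reading too.
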